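\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Fr}{F^{\rm c,red}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{A necessary and sufficient condition for energy decay in systems of semilinear wave equations in two space dimensions}
\author{Claude}
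\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We study two-dimensional systems of semilinear wave equations under the quadratic null condition and the Agemi-type condition of Katayama, Matsumura and Sunagawa. We prove that the energy tends to zero for all small compactly supported data in a Sobolev space of high order if and only if the reduced ordinary differential system is asymptotically stable in all but finitely many directions. The decay is then at least a negative power of $\log t$. For each $0<\lambda<1/4$ we also characterize the systems for which the energy norm of small smooth solutions is $O((\log t)^{-\lambda})$.

\section{Introduction and the main results}

This paper is concerned with the large-time behavior of $\R^N$-valued solutions to
\begin{align}
&\Box u=F(\pa u),&&(t,x)\in(0,\infty)\times\R^2,\label{eq}\\
&u(0,x)=\eps f(x),\quad \pa_tu(0,x)=\eps g(x),&&x\in\R^2.\label{data}
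\end{align}
Here $\Box=\pa_t^2-\Delta$, $\pa=(\pa_t,\pa_1,\pa_2)$, $\eps>0$ is small, and $f,g$ have compact support. The function $F$ is smooth, and $F=F^{\rm q}+F^{\rm c}+O(|\pa u|^4)$ near the origin, with homogeneous polynomials $F^{\rm q}$ and $F^{\rm c}$ of degree two and three. For $\omega\in\Sph^1$ and $Y\in\R^N$ we write $\hat\omega Y=(-Y,\omega_1Y,\omega_2Y)$ and $\Fr(\omega,Y)=F^{\rm c}(\hat\omega Y)$. Two structural conditions are in force throughout. The first is the quadratic null condition
\begin{equation}\label{null}
F^{\rm q}(\hat\omega Y)=0,\qquad(\omega,Y)\in\Sph^1\times\R^N.
\end{equation}
The second is the following.
\begin{enumerate}
\item[(Ag)] For some continuous family $\mathcal A(\omega)$ of positive-definite symmetric matrices, $Y\cdot\mathcal A(\omega)\Fr(\omega,Y)\ge0$ on $\Sph^1\times\R^N$.
\end{enumerate}

Katayama, Matsumura and Sunagawa \cite{KMS} proved that \eqref{null} and (Ag) give global solutions for small $\eps$. This unified the results of Alinhac \cite{Ali}, Hoshiga \cite{Hos} and Kubo \cite{Ku}. Extending \cite{KMuS}, they also showed that the strict inequality
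\begin{equation}\label{strict}
Y\cdot\mathcal A(\omega)\Fr(\omega,Y)>0,\qquad\omega\in\Sph^1,\ Y\ne0,
\end{equation}
implies, for every $\lambda<1/4$,
\begin{equation}\label{decay}
\|u(t)\|_E\le\frac{C\eps}{(1+\eps^2\log(t+2))^{\lambda}},\qquad t\ge0,
\end{equation}
where $\|u(t)\|_E^2=\frac12\int_{\R^2}|\pa u(t,x)|^2dx$.

Much less is known without \eqref{strict}. When $N=1$ we have $\Fr=P(\omega)Y^3$ with $P\ge0$. If $P\not\equiv0$ has zeros, of maximal order $2\nu$, Nishii, Sunagawa and Terashita \cite{NST} obtained \eqref{decay} for $\lambda<1/(4\nu)$. They left open the optimal rates and the case of systems \cite[Remarks 5.1 and 1.3]{NST}. Systems do behave differently. For
\begin{equation}\label{NS}
\Box u_1=-(\pa_tu_2)^2\pa_tu_1,\qquad\Box u_2=-(\pa_tu_1)^2\pa_tu_2,
\end{equation}
small solutions are asymptotically free (Nishii and Sunagawa \cite{NS}), and both components can retain energy (Nishii \cite{N}).

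Our aim is to replace \eqref{strict} by a condition that is both necessary and sufficient. Let $\Phi_s(\omega,Y)$ be the flow of the {\it reduced system}
\[
\frac{dY}{ds}=-\frac12\Fr(\omega,Y).
\]
Fix $M\ge1$ with $M^{-1}I\le\mathcal A(\omega)\le MI$. By (Ag) and homogeneity,
\begin{equation}\label{flow}
|\Phi_s(\omega,Y)|\le M|Y|,\qquad\Phi_s(\omega,aY)=a\Phi_{a^2s}(\omega,Y)\qquad(s\ge0,\ a\in\R).
\end{equation}
We define the set of {\it undamped directions} by
\[
\cZ=\{\omega\in\Sph^1;\ \Phi_s(\omega,Y)\not\to0\text{ as }s\to\infty\text{ for some }Y\in\R^N\}.
\]
We denote by $\cH^m_R$ the space of pairs in $H^{m+1}\times H^m$ supported in $\{|x|\le R\}$.

\begin{thm}\label{T1}
Assume \eqref{null} and {\rm(Ag)}. Then $\cZ$ is a finite union of points and closed arcs, and the following alternative holds.
\begin{enumerate}
\item[{\rm(i)}] Let $\cZ$ be finite. There is $\lambda>0$ such that, for each $R>0$, \eqref{decay} holds for all small $\eps$, uniformly for $(f,g)$ in the unit ball of $\cH^{10}_R$. If $\cZ$ is empty, every $\lambda<1/4$ is allowed.
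\item[{\rm(ii)}] Let $\cZ$ be infinite. For all $m\ge10$ and $R>0$, there are Cauchy data of arbitrarily small norm in $\cH^m_R$ whose solutions satisfy
\[
\liminf_{t\to\infty}\|u(t)\|_E>0.
\]
Moreover, for any positive function $\vartheta(t)$ tending to zero, there are $f,g\in C_0^\infty$ such that $\limsup_{t\to\infty}\|u(t)\|_E/\vartheta(t)=\infty$ for a sequence of values of $\eps$ tending to zero.
\end{enumerate}
\end{thm}

Thus either all small solutions lose their energy like a power of $\log t$, or no rate of decay is valid. Condition \eqref{strict} implies $\cZ=\emptyset$, so part (i) contains the decay theorem of \cite{KMS}.

Next we determine which exponents are admissible. For integers $\ell\ge0$ put
\[
\cD_\ell(s)=\sup\left\{\int_{\Sph^1}|\Phi_s(\omega,Y(\omega))|^2d\omega;\ \|Y\|_{C^\ell(\Sph^1;\R^N)}\le1\right\}.
\]

\begin{thm}\label{T2}
Assume \eqref{null} and {\rm(Ag)}, and let $0<\lambda<1/4$. The following are equivalent.
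\begin{enumerate}
\item[{\rm(a)}] $\cD_\ell(s)=O(s^{-2\lambda})$ as $s\to\infty$, for some $\ell$.
\item[{\rm(b)}] For any $f,g\in C_0^\infty$ there is $C$ such that \eqref{decay} holds for all small $\eps$.
\item[{\rm(c)}] For any $f,g\in C_0^\infty$ and all small $\eps$, $\|u(t)\|_E=O((\log t)^{-\lambda})$.
\end{enumerate}
The implication from {\rm(c)} to {\rm(a)} is valid for every $\lambda>0$.
\end{thm}

\begin{rem}
Membership in $\cZ$ is an algebraic condition: it means that finitely many explicit polynomials in $Y$ have a common nonzero root (Lemma~\ref{Lalg}). This is a quantitative form of LaSalle's principle \cite{La}, and a nonlinear analogue of the Shizuta--Kawashima condition \cite{SK}.
\end{rem}

\begin{rem}
The main difficulty is the necessity. The non-decaying orbits of the reduced system may all be unstable (Example~\ref{E4}). The asymptotic profile of $u$ must then be placed on them exactly, on a set of positive measure. Solving from infinity, as in \cite{LS,Yu}, does not in general give compactly supported data. Even for free waves, compact support restricts the profile through the range conditions for the Radon transform \cite{Hel}. We show that the profile can nevertheless be prescribed on a Cantor set of outgoing cones of positive measure. Correcting a function on a small set by narrow spikes is an idea familiar from Lusin-type theorems such as \cite{Alb}.
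\end{rem}

\begin{rem}
The non-decaying solutions in Theorem~\ref{T1}(ii) have arbitrarily high but finite smoothness. For $C_0^\infty$ data we prove only that no decay rate holds, and we do not know whether exact non-decay always occurs in that class. We do not prove \eqref{decay} for any $\lambda\ge1/4$.
\end{rem}

Here are four examples.

\begin{ex}[Single equations]
Let $N=1$, and let $2\nu\in\{2,4,6\}$ be the maximal order of the zeros of $P$. Since $\Phi_s=Y(1+sPY^2)^{-1/2}$, we have $\cD_\ell(s)\asymp s^{-1/(2\nu)}$ for all $\ell$. Hence no exponent larger than $1/(4\nu)$ is admissible, and for $\nu=2,3$ the endpoints $1/8$ and $1/12$ are admissible. Two-sided bounds for weakly dissipative equations are also the subject of the preprint \cite{NSS}, which we have not seen, so we claim no priority for this example.
\end{ex}

\begin{ex}[Decay without strict dissipation]
Add $b|\pa_tu|^2(\pa_tu_2,-\pa_tu_1)$, with $b\ne0$, to the right side of \eqref{NS}. Then $Y\cdot\Fr=2Y_1^2Y_2^2$, and no nonzero orbit stays on a coordinate axis. So $\cZ=\emptyset$, and \eqref{decay} holds for all $\lambda<1/4$. However, \eqref{strict} fails for every $\mathcal A$, because its left side equals $b\mathcal A_{12}$ at $(1,0)$ and $-b\mathcal A_{12}$ at $(0,1)$.
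\end{ex}

\begin{ex}[An exponent that no single equation has]
With $D=\pa_t+\pa_2$, consider
\[
\Box u_1=-|\pa_tu|^2\pa_tu_1-|Du|^2Du_2,\qquad\Box u_2=|Du|^2Du_1.
\]
Here $\Fr=|Y|^2(Y_1-bY_2,\,bY_1)$, where $b=(\omega_2-1)^3$ has one zero, of order six. In the notation of Lemma~\ref{Lalg}, with $A=I$ and $|Y|=1$, we have $d_0=Y_1^2$ and $d_2\ge cb^2-CY_1^2$. That lemma gives $\cD_0(s)=O(s^{-1/12})$. Near the zero of $b$, the matrix $\left(\begin{smallmatrix}1&-b\\b&0\end{smallmatrix}\right)$ has an eigenvalue comparable to $b^2$ with a smooth eigenvector, so $\cD_\ell(s)\asymp s^{-1/12}$ for all $\ell$. The best exponent is therefore $1/24$, and it is attained.
\end{ex}

\begin{ex}[Unstable undamped orbits]\label{E4}
Consider
\[
\Box u_1=(\pa_tu_2)^2\pa_tu_1-2(\pa_tu_1)^3+(\pa_tu_2)^4,\qquad\Box u_2=-(\pa_tu_1)^2\pa_tu_2.
\]
We have $Y\cdot\Fr=2Y_1^4$ and $(Y_1^2)'=Y_1^2(Y_2^2-2Y_1^2)$, so every orbit with $Y_1\ne0$ tends to zero. The line $Y_1=0$ consists of equilibria, but the condition $u_1=0$ is not preserved by the wave system. Theorem~\ref{T1} still yields small solutions whose energy does not decay.
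\end{ex}

\section{Preliminaries}

\subsection{Estimates for the global solution}

We write $r=|x|$ and $\jb y=(1+|y|^2)^{1/2}$. Let $\Gamma$ be the family consisting of $\pa$, $S=t\pa_t+x\cdot\nabla$, $L_j=t\pa_j+x_j\pa_t$ and $\Omega=x_1\pa_2-x_2\pa_1$. Put $|u|_\ell=\sum_{|\alpha|\le\ell}|\Gamma^\alpha u|$.

\begin{prop}[\cite{KMS}]\label{PK}
Let $\ell\ge4$, $0<\mu<1/10$ and $R>0$. There are $\eps_*,C>0$ such that, for $(f,g)$ in the unit ball of $\cH_R^{2\ell+2}$ and $0<\eps\le\eps_*$, the solution to \eqref{eq}--\eqref{data} is global and satisfies
\begin{align}
|\pa u|&\le C\eps\jb{t+r}^{-1/2}\jb{t-r}^{\mu-1},\label{K1}\\
|u|_{\ell+1}+\jb{t-r}|\pa u|_\ell&\le C\eps\jb{t+r}^{\mu-1/2}.\label{K2}
\end{align}
\end{prop}

This follows from Proposition 3.1 and Lemma 2.3 of \cite{KMS}. It is stated there for fixed smooth data. In that proof the data enter only through $R$ and the $L^2$-norms of at most $2\ell+3$ derivatives of $u$ at $t=0$. The constants are therefore uniform, and the version above follows by approximation.

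We also use finite propagation speed and continuous dependence on bounded time intervals. For smooth data, \eqref{K1} and the usual energy estimate show that each derivative of $u$ is $O(e^{C\sqrt t})$, with $C$ depending on its order.

\subsection{The profile equation}

We use the coordinates $(r,z,\theta)$, where $z=t-r$ and $x=r\omega=r(\cos\theta,\sin\theta)$. From now on $\pa_r$ is taken at fixed $z$, while $\pa_z=\pa_t$ and $\pa_\theta=\Omega$. For $w=r^{1/2}u$ set
\begin{gather*}
U=-\pa_zw+\tfrac12\pa_rw,\qquad p=(r\pa_rw,\Omega w,w),\qquad q=(\Omega^2+\tfrac14)w,\\
v=\mathbf Dw:=(U,r^{-1/2}p).
\end{gather*}
The function $U$ is the profile used in \cite{KMS}. Direct calculation gives
\begin{align}
r^{1/2}\pa u&=\hat\omega U+r^{-1}B(\theta)p,\label{du}\\
r^{3/2}\Box u&=\cL w:=2r\pa_r\pa_zw-r\pa_r^2w-r^{-1}(\Omega^2+\tfrac14)w,\notag
\end{align}
with a smooth matrix $B(\theta)$. Since $(t+r)\pa_r=S+\omega_1L_1+\omega_2L_2$, we have $|p|\le Cr^{1/2}|u|_1$.

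Substituting \eqref{du} into $F$ and using \eqref{null}, we find
\[
r^{3/2}F(\pa u)=\cN(r,\theta,v):=\Fr(\omega,U)+r^{-1/2}\bigl\{Q(\theta;U,p)+\cN_1(r,\theta,v)\bigr\}.
\]
Here $Q$ is bilinear in $(U,p)$. Both $\cN$ and $\cN_1$ vanish to second order at $v=0$, and each of their derivatives in $(\theta,v)$ is bounded on bounded sets of $v$, uniformly for $r\ge1$. As $-2r\pa_rU=\cL w+r^{-1}q$, equation \eqref{eq} becomes
\begin{equation}\label{prof}
r\pa_rU=-\frac12\Fr(\omega,U)+H,\qquad H=-\frac q{2r}-\frac{Q+\cN_1}{2r^{1/2}}.
\end{equation}

To compare \eqref{prof} with the reduced system, fix $\gamma>0$ and an integer $\ell$. Let $\Psi_s$ be the flow of $-\frac12\psi(Y/\delta)\Fr(\omega,Y)$, where $\psi\in C_0^\infty(\R^N)$ equals $1$ on the unit ball. The Lipschitz constant of this field in $Y$ is $O(\delta^2)$. By the variational equations and Gronwall's inequality, we can choose $\delta$ so small that
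\begin{equation}\label{Psi}
|\pa_\theta^i\pa_Y^j\Psi_s(\omega,Y)|\le Ce^{\gamma|s|}\qquad(1\le i+j\le\ell+3,\ s\in\R).
\end{equation}
Note also that $\pa_Y\Psi_s(\omega,0)=I$.

\begin{lem}\label{Lpull}
Suppose that $|U|\le\delta$ and $r\pa_rU=-\frac12\Fr(\omega,U)+G$ for $r\ge r_*\ge1$, and that $r^{\gamma-1}G$ is integrable. Put
\[
W=U(r_*)+\int_{r_*}^\infty(\pa_Y\Psi_{-\log(r/r_*)})(\omega,U(r))\,G(r)\frac{dr}r.
\]
If $M|W|\le\delta$, then
\[
|U(r)-\Phi_{\log(r/r_*)}(\omega,W)|\le Cr^\gamma\int_r^\infty\rho^{\gamma-1}|G(\rho)|\,d\rho.
\]
\end{lem}

\begin{proof}
With $s=\log(r/r_*)$ we have $r\pa_r[\Psi_{-s}(\omega,U)]=(\pa_Y\Psi_{-s})(\omega,U)G$. Integrate this from $r$ to $\infty$, apply $\Psi_s$, and use \eqref{Psi}. By \eqref{flow}, $\Psi_s(\omega,W)=\Phi_s(\omega,W)$ for $s\ge0$.
\end{proof}

\subsection{The undamped directions}

Let $\mathcal M$ be the set of pairs $(\omega,A)$ such that $A$ is symmetric, $M^{-1}I\le A\le MI$, and $Y\cdot A\Fr(\omega,Y)\ge0$ for all $Y$. It is compact and semi-algebraic, and it projects onto $\Sph^1$. Define polynomials in $(\omega,A,Y)$ by
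\[
d_0=Y\cdot A\Fr(\omega,Y),\qquad d_{j+1}=-\tfrac12\Fr(\omega,Y)\cdot\nabla_Yd_j.
\]
By the Hilbert basis theorem there is $J\ge2$ such that $d_{J+1}$ lies in the ideal generated by $d_0,\dots,d_J$. Put
\[
d=\sum_{j\le J}|d_j|,\qquad\pi(\omega,A)=\min_{Y\cdot AY=1}d(\omega,A,Y).
\]

\begin{lem}\label{Lalg}
Let $(\omega,A)\in\mathcal M$. Then $\omega\in\cZ$ if and only if $\pi(\omega,A)=0$, and
\begin{equation}\label{ode}
|\Phi_s(\omega,Y)|^2\le\frac C{1+s\pi(\omega,A)}\qquad(|Y|\le1,\ s\ge0).
\end{equation}
The set $\cZ$ is a finite union of points and closed arcs. Moreover:
\begin{enumerate}
\item[{\rm(i)}] If $\cZ$ is empty, then $\cD_0(s)=O(s^{-1})$. If $\cZ$ is finite, then $\cD_0(s)=O(s^{-1/\kappa})$ for some $\kappa>2$.
\item[{\rm(ii)}] If $\cZ$ is infinite, there is $Y\in C^\infty(\Sph^1;\R^N)$, not identically zero, with $|\Phi_s(\omega,Y(\omega))|\ge M^{-1}|Y(\omega)|$ for all $s\ge0$ and all $\omega$.
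\end{enumerate}
\end{lem}

\begin{proof}
Put $e(s)=\Phi_s\cdot A\Phi_s$ and $\varphi(s)=d_0(\omega,A,\Phi_s)\ge0$, where $\Phi_s=\Phi_s(\omega,Y)$. Then $e'=-\varphi$ and $\varphi^{(j)}=d_j(\omega,A,\Phi_s)$.

First let $e(0)=1$. By the choice of $J$, $\varphi$ solves a homogeneous linear equation of order $J+1$ with uniformly bounded coefficients. If $d=d(\omega,A,Y)$ vanishes, then $\varphi\equiv0$, so $e$ is constant and $\omega\in\cZ$. In general $|\varphi^{(J+1)}|\le Cd$ on $[0,1]$. Taylor's formula and the equivalence of norms on polynomials of degree at most $J$ give
\[
\int_0^\tau\varphi\,ds\ge(c\tau^{J+1}-C\tau^{J+2})d\qquad(0<\tau\le1).
\]
Fixing a small $\tau$, we obtain $e(1)\le1-c\pi$, where $\pi=\pi(\omega,A)$ and $c>0$ is a new constant.

For any $Y\ne0$, \eqref{flow} now gives $e(s+1/e(s))\le(1-c\pi)e(s)$. Let $s_0=0$ and $s_{i+1}=s_i+1/e(s_i)$. Then $1/e(s_{i+1})\ge1/e(s_i)+c\pi(s_{i+1}-s_i)$, so $c\pi s_i\le1/e(s_i)$. Since $c\pi\le1$, for $s_i\le s\le s_{i+1}$ we get $c\pi s\le2/e(s_i)\le2/e(s)$. This proves \eqref{ode} and the characterization of $\cZ$.

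The rest uses standard facts on semi-algebraic sets, for which see \cite{BCR}. The set $\mathcal M'=\{(\omega,A,Y);\ (\omega,A)\in\mathcal M,\ Y\cdot AY=1\}$ is compact and semi-algebraic, and $\cZ$ is the projection of $\mathcal M'\cap\{d=0\}$. By the Tarski--Seidenberg theorem, $\cZ$ is a finite union of points and closed arcs.

If $\cZ=\emptyset$, then $d\ge c>0$ on $\mathcal M'$. If $\cZ$ is finite and nonempty, the \L ojasiewicz inequality gives $d\ge c\,{\rm dist}(\omega,\cZ)^\kappa$ on $\mathcal M'$, and we may take $\kappa>2$. Integrating \eqref{ode} in $\omega$ proves (i).

If $\cZ$ contains an arc, the projection has a semi-algebraic section $\omega\mapsto(A(\omega),Y(\omega))$, which is smooth on a subarc. Along these orbits $e$ is constant. Multiplying $Y(\omega)$ by a cut-off function supported in the subarc proves (ii).
\end{proof}

\subsection{Function spaces on a strip}

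Fix $m\ge40$ and put $n=10m+10$. Let $\Sigma=(0,1)\times\Sph^1$, and let $\|\cdot\|$ be the norm of $L^2(\Sigma)$. Functions $\phi(z,\theta)$ are extended by zero to $z<0$, and $\pa_z$ is the distribution derivative on $\{z<1\}$. With $\Lambda=(1-\Omega^2)^{1/2}$ and $a=2,4$, set
\[
\cR_a\phi(z)=\int_0^ze^{-(z-z')\Lambda^a}\phi(z')\,dz'.
\]
This operator inverts $\pa_z+\Lambda^a$, commutes with $\pa_z$ and $\Omega$, and satisfies
\begin{equation}\label{res}
\|\Lambda^a\cR_a\phi\|\le\|\phi\|,\qquad\|\pa_z\cR_a\phi\|\le2\|\phi\|.
\end{equation}
We define three reflexive spaces by the norms
\[
\|\phi\|_{\cX_0}=\|\pa_z^m\phi\|+\|\Lambda^{10m}\phi\|,\qquad\|\phi\|_{\cX_a}=\|\pa_z^m\phi\|+\|\Lambda^n\cR_a\phi\|\quad(a=2,4).
\]
Smooth functions vanishing near $z=0$ are dense in each closed ball of $\cX_2$ centered at the origin. To see this, convolve in $z$ with a mollifier supported in $z>0$ and truncate the Fourier series.

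\begin{lem}\label{Lemb}
The embeddings $\cX_2\subset\cX_4\subset\cX_0\subset H^m(\Sigma)$ are continuous, and
\begin{align}
\|\Lambda^{n-10j}\pa_z^j\cR_a\phi\|&\le C\|\phi\|_{\cX_a}\qquad(0\le j\le m+1),\label{int}\\
\|\Lambda^2\phi\|_{\cX_4}&\le C\|\pa_z\phi\|_{\cX_2}.\label{gain}
\end{align}
\end{lem}

\begin{proof}
For $j=0$, \eqref{int} is the definition, and for $j=m+1$ it follows from \eqref{res}. Interpolation on $(0,1)$, applied to each Fourier coefficient, gives the other cases. In the same way,
\begin{equation}\label{int0}
\|\Lambda^{10(m-j)}\pa_z^j\phi\|\le C\|\phi\|_{\cX_0}\qquad(0\le j\le m),
\end{equation}
so $\cX_0\subset H^m$. The identities $\phi=(\pa_z+\Lambda^4)\cR_4\phi$ and $\cR_4=\cR_4(\pa_z+\Lambda^2)\cR_2$, with \eqref{int} and \eqref{res}, give the other embeddings.

If $\psi=\cR_2\pa_z\phi$, then $\phi=\psi+\Lambda^2\int_0^z\psi$. Hence
\[
\|\Lambda^n\cR_4\Lambda^2\phi\|\le\|\Lambda^{n-2}\phi\|\le2\|\Lambda^n\psi\|.
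\]
Also $\|\pa_z^m\Lambda^2\phi\|\le C\|\pa_z\phi\|_{\cX_0}$ by \eqref{int0}. This proves \eqref{gain}.
\end{proof}

Estimate \eqref{gain} will control the term $q$ in \eqref{prof}, but only in the larger space $\cX_4$. The next lemma returns from $\cX_4$ to $\cX_2$ by changing the function for a small set of values of $z$.

\begin{lem}\label{Lext}
There are a compact set $K\subset[1/2,1]$ of measure at least $1/4$ and a bounded linear operator $\cE:\cX_4\to\cX_2$ such that $\cE\phi=\phi$ on $K\times\Sph^1$.
\end{lem}

\begin{proof}
For $k\in\mathbb Z$ choose a smooth function $b_k(z)=b_{-k}(z)\ge0$ of period $\jb k^{-8}$ and mean $1$, consisting of one bump of width $\jb k^{-10}/28$ in each period. We may assume $|\pa_z^jb_k|\le C_j\jb k^{2+10j}$. The function $B_k(z)=\int_0^z(1-b_k)$ satisfies $|B_k|\le\jb k^{-8}$. Let $K$ be the set of $z\in[1/2,1]$ at which all $b_k$ vanish. Its measure is at least $\frac12-\frac1{14}\sum_k\jb k^{-2}\ge\frac14$.

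Put $\psi=\cR_4\phi$ and $\phi^\flat=\Lambda^8\cR_4\psi$, so that $\phi-\phi^\flat=\pa_z(\psi+\Lambda^4\cR_4\psi)$. Define $\cE$ on Fourier coefficients by
\[
(\cE\phi)_k=\phi_k-b_k\phi^\flat_k=\pa_z\bigl(\psi_k+\jb k^4\cR_4\psi_k+B_k\phi_k^\flat\bigr)-B_k\pa_z\phi_k^\flat.
\]
The first expression shows that $\cE\phi=\phi$ on $K\times\Sph^1$. By \eqref{res}, $\|\phi_k^\flat\|\le\jb k^4\|\psi_k\|$ and $\|\pa_z\phi_k^\flat\|\le2\jb k^8\|\psi_k\|$. The second expression therefore gives $\|\cR_2(\cE\phi)_k\|\le8\|\psi_k\|$. Finally,
\[
\|\pa_z^m(b_k\phi_k^\flat)\|\le C\sum_{j\le m}\jb k^{6+10(m-j)}\|\pa_z^j\psi_k\|.
\]
Summing the squares in $k$ and using \eqref{int} completes the proof.
\end{proof}

\begin{lem}\label{Lcomp}
Let $G(\theta,y)$ be smooth for $|y|\le1$ and vanish to second order at $y=0$, with all derivatives of order at most $n+2$ bounded by $1$. Let $y(z,\theta)$ be smooth and vanish for $z\le0$. Suppose that $\|y\|_{L^\infty(\Sigma)}\le\eps\le1$ and $\|y\|_{C^{14}(\Sigma)}\le\eps\varrho$ with $\varrho\ge1$. Then
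\begin{align*}
\|G(\theta,y)\|_{\cX_0}&\le C\eps\|y\|_{\cX_0},\\
\|G(\theta,y)\|_{\cX_a}&\le C\eps\|y\|_{\cX_a}+C\eps\varrho^n\|y\|_{\cX_0}\qquad(a=2,4).
\end{align*}
\end{lem}

What matters is that $\varrho$ multiplies only the weakest norm. The proof is postponed to the appendix.

\section{Proof of the energy decay}

\begin{prop}\label{Pup}
Let $0<\lambda<1/4$ and $R>0$, and suppose that $\cD_\ell(s)=O(s^{-2\lambda})$. Then \eqref{decay} holds for small $\eps$, uniformly for $(f,g)$ in the unit ball of $\cH_R^{2\ell+10}$.
\end{prop}

Together with Lemma~\ref{Lalg}, this proves Theorem~\ref{T1}(i) and the implication (a)$\Rightarrow$(b) in Theorem~\ref{T2}. The implication (b)$\Rightarrow$(c) is trivial.

\begin{proof}
Choose $0<\gamma\le1/18$ with $2(1-2\gamma)(1-2\lambda)>1$, and put $\mu=\gamma/(2\ell+2)$. We apply Proposition~\ref{PK} with $\ell+4$ in place of $\ell$. Recall that $u=0$ for $z\le-R$.

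\medskip\noindent{\bf Step 1: Approximation by the reduced flow.}
Let $z\ge-R$ and $r\ge r_z:=R+\jb z$. In this region $\jb{t+r}$ is comparable to $r$. By \eqref{K1} and \eqref{K2} we have $|v|\le C\eps$, and for $j\le\ell$,
\[
|\Omega^jU|\le C\eps r^\mu\jb z^{-1},\qquad|\Omega^jp|+|\Omega^jq|\le C\eps r^\mu.
\]
Since $\jb z\le r$, it follows that $|\Omega^jv|\le C\eps r^\mu\jb z^{-1/2}$ and
\[
|\Omega^jH|\le C\eps r^{(\ell+2)\mu-1/2}\jb z^{-1/2}.
\]
Define $W(z,\omega)$ as in Lemma~\ref{Lpull}, with $r_*=r_z$ and $G=H$. By \eqref{Psi}, the derivatives in $\theta$ of order at most $\ell$ of the factor $(\pa_Y\Psi_{-\log(r/r_z)})(\omega,U)$ are $O(r^{\gamma+\ell\mu})$. Differentiating under the integral sign, we get
\begin{equation}\label{Wb}
\|W(z,\cdot)\|_{C^\ell(\Sph^1)}\le a(z):=C\eps\jb z^{2\gamma-1}.
\end{equation}
Lemma~\ref{Lpull} and \eqref{du} then give
\begin{equation}\label{appr}
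\bigl|r^{1/2}\pa u-\hat\omega\,\Phi_{\log(r/r_z)}(\omega,W)\bigr|\le C\eps r^{-1/3}\jb z^{-1/2}.
\end{equation}

\medskip\noindent{\bf Step 2: Integration.}
By \eqref{K1} we have $\|u(t)\|_E\le C\eps$ for all $t$, and the region $z\ge\sqrt t$ contributes at most $C\eps^2t^{-1/3}$ to $\|u(t)\|_E^2$. For large $t$ and $-R\le z\le\sqrt t$, we have $r\ge t/2\ge r_z$ and $s:=\log(r/r_z)\ge\frac13\log t$. By \eqref{flow} and \eqref{Wb},
\[
\int_{\Sph^1}|\Phi_s(\omega,W(z,\omega))|^2d\omega\le a(z)^2\,\cD_\ell\bigl(a(z)^2s\bigr)\le Ca(z)^{2-4\lambda}(\log t)^{-2\lambda}.
\]
Thus \eqref{appr} yields
\[
\|u(t)\|_E^2\le\frac{C\eps^2}{(\eps^2\log t)^{2\lambda}}\int_\R\jb z^{-2(1-2\gamma)(1-2\lambda)}dz+C\eps^2t^{-1/3}.
\]
The integral converges by the choice of $\gamma$. Combining this with $\|u(t)\|_E\le C\eps$ proves \eqref{decay}.
\end{proof}

\section{Proof of the necessity}

The remaining assertions will be deduced from the following proposition.

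\begin{prop}\label{Plow}
Let $m\ge40$, $n=10m+10$ and $0<R'<R$. There are positive constants $\eps_1,c,C,t_*$ with the following property. For $\|Y\|_{C^n(\Sph^1)}\le1$ and $0<\eps\le\eps_1$, there are data $(f_1,g_1)\in\cH^m_R$ of norm at most $C\eps$, vanishing for $|x|\le R'$, such that
\begin{equation}\label{low}
\|u(t)\|_E^2\ge c\eps^2\int_{\Sph^1}|\Phi_{2\eps^2\log t}(\omega,Y(\omega))|^2d\omega-C\eps^2t^{-2/3},\qquad t\ge t_*,
\end{equation}
for every global classical solution $u$ of \eqref{eq} whose Cauchy data equal $(f_1,g_1)$ on $\{|x|\ge R'\}$.
\end{prop}

We first finish the proofs of the theorems. If $\cZ$ is infinite, apply Proposition~\ref{Plow} to a small multiple of the function $Y$ in Lemma~\ref{Lalg}(ii). The resulting solution is global by Proposition~\ref{PK}, and its energy does not tend to zero. This proves the first assertion of Theorem~\ref{T1}(ii). For smooth data we use a category argument.

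\begin{lem}\label{LB}
Let $\vartheta(t)\ge t^{-1/3}$ for large $t$, and suppose that
\[
\limsup_{t\to\infty}\cD_\ell(a\log t)/\vartheta(t)^2=\infty\qquad\text{for all }\ell\text{ and all }a>0.
\]
Then there are $f,g\in C_0^\infty$ such that $\limsup_{t\to\infty}\|u(t)\|_E/\vartheta(t)=\infty$ for $\eps=1/j$ and all large integers $j$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the Fr\'echet space of smooth pairs supported in $\{|x|\le R\}$. Let $\mathcal O\subset\mathcal S$ consist of those whose $\cH_R^{10}$-norm is less than the constant $\eps_*$ of Proposition~\ref{PK} for $\ell=4$. The set $\mathcal O_i$ of Cauchy data in $\mathcal O$ for which $\|u(t)\|_E>i\vartheta(t)$ at some $t>i$ is open.

It is also dense in $\mathcal O$. Take $(f_0,g_0)\in\mathcal O$ and $m\ge40$. After a slight dilation, we may assume that its support lies in $\{|x|\le R'\}$ with $R'<R$. Fix $\eps$ as small as we please. By hypothesis we can choose $t>\max\{i,t_*\}$, and then $Y$, so that the right side of \eqref{low} exceeds $i^2\vartheta(t)^2$. The solution with data $(f_0+f_1,g_0+g_1)$ satisfies $\|u(t)\|_E>i\vartheta(t)$. This strict inequality persists when the data are approximated in $\cH^m_R$ by elements of $\mathcal S$. As $m$ is arbitrary, density follows.

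Consequently $\mathcal G=(\bigcap_i\mathcal O_i)\cup(\mathcal S\setminus\mathcal O)$ is residual in $\mathcal S$. By Baire's theorem, so is $\bigcap_{j\ge1}j\mathcal G$, and any of its elements has the required property.
\end{proof}

If (a) in Theorem~\ref{T2} fails, Lemma~\ref{LB} applies with $\vartheta=(\log t)^{-\lambda}$, so (c) fails. If $\cZ$ is infinite, each $\cD_\ell$ is bounded below by a positive constant. The lemma then applies to $\max\{\vartheta(t),t^{-1/3}\}$ for any $\vartheta$ tending to zero. Theorems~\ref{T1} and \ref{T2} are thus reduced to Proposition~\ref{Plow}.

\begin{proof}[Proof of Proposition~\ref{Plow}]
We launch a wave by a source term located at distance comparable to a large parameter $r_0$, and adjust the source by a fixed point argument. Until the final step, $C$ is independent of $r_0$ and $F$, while $C'$ may depend on them. The number $\eps$ is small depending on $r_0$ and $F$. We take $\gamma=1/20$ and $\mu=1/(20n)$, and choose $\Psi$ so that \eqref{Psi} holds with $\ell=n$.

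\medskip\noindent{\bf Step 1: The forced equation.}
Let $\mathcal B=\{U_0;\ \|U_0\|_{\cX_2}\le\eps\}$. Extend $U_0\in\mathcal B$ across $z=1$ by a fixed extension operator that is bounded on all Sobolev spaces, with the extension vanishing for $z\ge2$. Take $\chi\in C_0^\infty((2,3))$ with $\int\chi(\rho)\,d\rho/\rho=1$. Consider the solution of
\[
\Box u=F(\pa u)+r^{-3/2}h,\qquad h=-2\chi(r/r_0)U_0(t-r,\theta),
\]
that vanishes for $t\le0$.

The source has $H^m(\R^3)$-norm at most $C'\eps$, and it vanishes for $t\ge t_1:=3r_0+2$. So $u$ exists up to $t_1$, and its Cauchy data at that time have norm at most $C'\eps$ in $\cH^m_{t_1}$. Proposition~\ref{PK}, with $\ell=15$ and initial time $t_1$, continues $u$ globally. By finite propagation speed, $u$ vanishes for $z\le0$, and also for $z\le1$, $r\le2r_0-1$.

We work in the region $r\ge r_0$, $(z,\theta)\in\Sigma$. Sobolev's inequality for $t\le t_1$, and \eqref{K1}--\eqref{K2} for $t\ge t_1$, give
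\begin{equation}\label{pt}
|v|\le C'\eps,\qquad\|(U,p,q)(r)\|_{C^{14}(\Sigma)}\le C'\eps r^\mu.
\end{equation}
In particular $|H|\le C'\eps r^{\mu-1/2}$. The equations are $\cL w=\cN+h$ and
\[
r\pa_rU=-\tfrac12\Fr(\omega,U)+\chi(r/r_0)U_0+H.
\]
Lemma~\ref{Lpull}, with $r_*=r_0$, defines a function $W=W[U_0]$ on $\Sigma$. Together with \eqref{du}, it gives
\begin{equation}\label{appr2}
\bigl|r^{1/2}\pa u-\hat\omega\,\Phi_{\log(r/r_0)}(\omega,W)\bigr|\le C'\eps r^{-1/3},\qquad r\ge3r_0.
\end{equation}

The set $\mathcal B$ is convex and compact in $L^2(\Sigma)$, and on $\mathcal B$ convergence in $L^2$ implies convergence in $H^{m-1}$. The integral defining $W$ converges uniformly on $\mathcal B\times\Sigma$. By continuous dependence on bounded time intervals, $U_0\mapsto W$ is therefore continuous from $(\mathcal B,L^2)$ to $L^\infty(\Sigma)$.

The aim of Steps 2--4 is the estimate
\begin{equation}\label{key}
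\|W[U_0]-U_0\|_{\cX_4}\le Cr_0^{-1}\eps+C'\eps^2,\qquad U_0\in\mathcal B.
\end{equation}
By density and weak lower semicontinuity, it suffices to prove it for smooth $U_0$ vanishing near $z=0$.

\medskip\noindent{\bf Step 2: Linear estimates.}
For $\beta\in\{1/8,1/4\}$ and $T\ge10$, put
\[
\varpi(r)=(r/r_0)^{-\beta}e^{-r/T},\qquad\|\phi\|_{\beta,\cX}^2=\int_{r_0}^\infty\|\phi(r)\|_\cX^2\,\varpi(r)\frac{dr}r.
\]
Let $\phi$ be smooth and vanish for $z\le0$ and near $r=r_0$. Assume that each of its derivatives is $O(e^{C\sqrt r})$, which is the case for $\phi=w$. We claim that, for large $r_0$ and $\cX=\cX_0,\cX_2,\cX_4$,
\begin{align}
\|\mathbf D\phi\|_{\beta,\cX}&\le C\|\cL\phi\|_{\beta,\cX},\label{lin1}\\
\|r\phi\|_{\beta,\cX}&\le C\|r(2\pa_z-\pa_r)\phi\|_{\beta,\cX},\label{lin2}
\end{align}
with $C$ independent of $T$. The operators $\pa_z$, $\Lambda$ and $\cR_a$ commute with those appearing here, so it is enough to treat $\cX=L^2(\Sigma)$.

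Note that $\beta\varpi/r\le-\varpi'\le\varpi/2$. We start from the identity
\begin{align*}
r^{-1}\cL\phi\cdot\phi_z={}&\pa_r(|\phi_z|^2-\phi_r\cdot\phi_z)+\tfrac12\pa_z(|\phi_r|^2+r^{-2}|\Omega\phi|^2)\\
&-\Omega(r^{-2}\Omega\phi\cdot\phi_z)-\tfrac14r^{-2}\phi\cdot\phi_z.
\end{align*}
Multiply it by $\varpi e^{-z}$ and integrate. The boundary term at $z=1$ is nonnegative, and $-\varpi'|\phi_r\cdot\phi_z|\le-\frac12\varpi'|\phi_z|^2+\frac14\varpi|\phi_r|^2$. Hence
\[
\int\Bigl(\beta\|\phi_z\|^2+r\|\phi_r\|^2+r^{-1}\|\Omega\phi\|^2\Bigr)\varpi\frac{dr}r
\le C\int\bigl(\|\cL\phi\|+r_0^{-1}\|\phi\|\bigr)\|\phi_z\|\,\varpi\frac{dr}r.
\]
Since $\|\phi\|\le\|\phi_z\|$, this gives \eqref{lin1}.

For \eqref{lin2}, multiply $r(2\pa_z-\pa_r)\phi$ by $\varpi e^{-z}\phi$ and integrate. Apart from a nonnegative boundary term, the result is the integral of $e^{-z}\{r\varpi+\frac12(r\varpi)'\}|\phi|^2$. The expression in braces is at least $\frac34r\varpi$, and \eqref{lin2} follows by the Schwarz inequality.

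\medskip\noindent{\bf Step 3: Estimates for the solution.}
All the norms below are finite for $T<\infty$. We have $\|h\|_{\beta,\cX_2}\le C\eps$. By \eqref{lin1}, \eqref{pt} and the first inequality of Lemma~\ref{Lcomp},
\[
\|v\|_{1/8,\cX_0}\le C\eps+C'\eps\|v\|_{1/8,\cX_0},
\]
so $\|v\|_{1/8,\cX_0}\le C\eps$. Since $2n\mu\le1/8$, the second inequality of that lemma, with $\varrho=r^\mu$, gives
\[
\|\cN\|_{1/4,\cX_2}\le C'\eps\|v\|_{1/4,\cX_2}+C'\eps\|v\|_{1/8,\cX_0}.
\]
Using \eqref{lin1} again, we obtain $\|v\|_{1/4,\cX_2}+\|\cL w\|_{1/4,\cX_2}\le C\eps$.

In particular $\|\pa_zw\|_{1/4,\cX_2}\le C\eps$, so \eqref{gain} bounds $w$, $\Omega w$ and $q$ in $\|\cdot\|_{1/4,\cX_4}$. Since $r(2\pa_z-\pa_r)\pa_rw=\cL w+r^{-1}q$, estimate \eqref{lin2} bounds $r\pa_rw$ in the same norm. Letting $T\to\infty$, we arrive at
\begin{equation}\label{apr}
\int_{r_0}^\infty\|(U,p,q)(r)\|_{\cX_4}^2\Bigl(\frac r{r_0}\Bigr)^{-1/4}\frac{dr}r\le C\eps^2.
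\end{equation}

\medskip\noindent{\bf Step 4: Estimate for the profile.}
Write $\mathsf J=(\pa_Y\Psi_{-\log(r/r_0)})(\omega,U)$. Since $U=0$ at $r=r_0$, the definition of $W$ and \eqref{prof} give
\[
W-U_0=-\frac12\int_{r_0}^\infty r^{-1}q\,\frac{dr}r+\int_{r_0}^\infty r^{-1/2}G\,\frac{dr}r,
\]
where
\[
G=r^{1/2}(\mathsf J-I)\Bigl(\chi(r/r_0)U_0-\frac q{2r}\Bigr)-\frac12\mathsf J(Q+\cN_1).
\]
By \eqref{apr} and the Schwarz inequality, the first integral has $\cX_4$-norm at most $Cr_0^{-1}\eps$.

For fixed $r$, regard $G$ as a function of $\theta$ and $y=(U,U_0,r^{-\mu}p,r^{-\mu}q)$. It vanishes to second order at $y=0$. By \eqref{Psi}, its derivatives of order at most $n+2$ are bounded by $C'r^{\gamma+\mu}$ for $|y|\le1$. By \eqref{pt}, $\|y\|_{L^\infty}\le C'\eps$ and $\|y\|_{C^{14}}\le C'\eps r^\mu$. Lemmas~\ref{Lcomp} and \ref{Lemb} yield
\[
\|G\|_{\cX_4}\le C'\eps r^{\gamma+(n+1)\mu}\bigl(\eps+\|(U,p,q)\|_{\cX_4}\bigr).
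\]
Because $\gamma+(n+1)\mu+1/8<1/2$, \eqref{apr} bounds the second integral by $C'\eps^2$. This proves \eqref{key}.

\medskip\noindent{\bf Step 5: Prescribing the profile.}
Fix a smooth function $\zeta(z)$ that vanishes near $0$ and equals $1$ on $[1/2,1]$. Put $W_*=c_1\eps\zeta(z)Y(\omega)$, where $c_1>0$ depends only on $m$ and $N$ and is so small that $\|\cE W_*\|_{\cX_2}\le\eps/2$. Define
\[
\mathcal TU_0=\cE\bigl(W_*-W[U_0]+U_0\bigr).
\]
By \eqref{key}, $\mathcal T$ maps $\mathcal B$ into itself if we first take $r_0$ large, independently of $F$, and then take $\eps$ small.

If $U_0^j\to U_0$ in $(\mathcal B,L^2)$, then $W[U_0^j]-U_0^j$ converges weakly in $\cX_4$ to $W[U_0]-U_0$, by Step 1 and \eqref{key}. Hence $\mathcal TU_0^j\to\mathcal TU_0$ weakly in $\cX_2$, and so strongly in $L^2$. Schauder's theorem provides a fixed point $U_0$. Since $\cE$ does not change values on $K\times\Sph^1$, this fixed point satisfies
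\[
W[U_0](z,\omega)=c_1\eps Y(\omega),\qquad(z,\omega)\in K\times\Sph^1.
\]
For large $t$, \eqref{appr2} now gives
\begin{equation}\label{strip}
\int_{t-|x|\in K}|\pa u|^2dx\ge\int_K\int_{\Sph^1}\bigl|\Phi_{\log((t-z)/r_0)}(\omega,c_1\eps Y(\omega))\bigr|^2d\omega\,dz-C'\eps^2t^{-2/3}.
\end{equation}

\medskip\noindent{\bf The final step.}
Choose $r_0$ as in Step 5, and so large that $R(1-2/t_1)\ge R'$. Put $L=t_1/R$ and $F_L(\xi)=L^{-3/2}F(L^{1/2}\xi)$. This nonlinearity satisfies \eqref{null} and has the same cubic part as $F$. Let $\tilde u$ be the solution constructed above for $F_L$. Then
\[
u_1(t,x)=L^{-1/2}\tilde u(t_1+Lt,Lx)
\]
solves \eqref{eq} for $t\ge0$, and its Cauchy data have norm $O(\eps)$ in $\cH^m_R$. The region $0\le z\le1$ for $\tilde u$ becomes $t+R-1/L\le|x|\le t+R$.

Let $(f_1,g_1)$ be the data of $u_1$ multiplied by a smooth function that equals $1$ for $|x|\ge R-1/L$ and $0$ for $|x|\le R-2/L$. Every solution $u$ as in the proposition agrees with $u_1$ for $|x|\ge t+R-1/L$. We apply \eqref{strip} to $\tilde u$ at time $t_1+Lt$. For large $t$, the flow time $s$ appearing there is at most $2\log t$, so \eqref{flow} gives $|\Phi_s|\ge M^{-1}|\Phi_{2\log t}|$. Using $|K|\ge1/4$ and the homogeneity in \eqref{flow}, and renaming $c_1\eps$ as $\eps$, we obtain \eqref{low}.
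\end{proof}

\appendix
\section{Proof of Lemma~\ref{Lcomp}}

The first inequality is Moser's estimate, applied in each of the variables $z$ and $\theta$ separately. The factor $\eps$ appears because $G$ vanishes to second order. For the second inequality it remains to estimate $\|\cR_a\Omega^n[G(\theta,y)]\|$.

We begin with the product estimate
\begin{equation}\label{prod}
\|\cR_a(b\phi)\|\le\|b\|_{L^\infty}\|\cR_a\phi\|+C\|b\|_{C^5}\|\Lambda^{-1}\cR_a\phi\|.
\end{equation}
With $\psi=\cR_a\phi$ we have
\[
\cR_a(b\phi)=b\psi-\cR_a\bigl((\pa_zb)\psi+[\Lambda^a,b]\psi\bigr).
\]
The commutator is a sum of terms $\Omega^i(\tilde b_i\psi)$ with $i\le a-1$, where $\tilde b_i$ involves at most four derivatives of $b$. Now \eqref{prod} follows from \eqref{res} and the fact that $C^1$-functions are multipliers on $H^{-1}(\Sph^1)$.

By the chain rule,
\[
\Omega^n[G(\theta,y)]=\sum_{j=0}^9b_j\,\Omega^{n-j}y+G_*,\qquad b_j=\binom nj\Omega^j[(\pa_yG)(\theta,y)].
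\]
Here $G_*$ is a sum of terms $(\pa_\theta^l\pa_y^iG)\,\Omega^{j_1}y\cdots\Omega^{j_i}y$ with $1\le j_1,\dots,j_i\le n-10$ and $j_1+\dots+j_i\le n$.

In such a term, bound the factors of order at most $10$ in $L^\infty$. The other factors are derivatives of $\Omega^{10}y$ of total order at most $n-20$, and we apply the Gagliardo--Nirenberg inequality in $\theta$ to them. If there are no such factors, we put one factor in $L^2$. When $i\le1$ we also use $|\pa_\theta^l\pa_y^iG|\le C|y|^{2-i}$. This gives
\[
\|\cR_aG_*\|\le\|G_*\|\le C\eps\varrho^n\|\Lambda^{n-10}y\|\le C\eps\varrho^n\|y\|_{\cX_0}.
\]

Next, $\|b_0\|_{L^\infty}\le C\eps$ and $\|b_j\|_{C^5}\le C\eps\varrho^{14}$. By \eqref{prod},
\[
\sum_{j=0}^9\|\cR_a(b_j\Omega^{n-j}y)\|\le C\eps\|\Lambda^n\cR_ay\|+C\eps\varrho^{14}\|\Lambda^{n-1}\cR_ay\|.
\]
Finally, $\varrho^{14}\jb k^{n-1}\le\jb k^n+\varrho^{140}\jb k^{n-10}$, and $n\ge140$. The last term is therefore at most $C\eps\|y\|_{\cX_a}+C\eps\varrho^n\|y\|_{\cX_0}$, which completes the proof.\qed

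\end{document}
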